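\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{The Hasse-Arf theorem and its converse \\
over a given local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

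\begin{abstract}
By the Hasse-Arf theorem, abelian extensions of local fields have
integral upper ramification breaks. Elder and Keating proved a
converse in which the base field may depend on the group, and asked
what happens when it is fixed. Let $K$ be a local field of
characteristic 0 with residue characteristic $p$ and absolute
ramification index $e$. We attach an explicit integer $\eps(P)$ to
each nonabelian $p$-group $P$ and prove the following: If
$e<\eps(P)$ then every totally ramified $P$-extension of $K$ has
integral upper breaks. If $e\ge\eps(P)$ then some totally ramified
$P$-extension of a finite unramified extension of $K$ has a
nonintegral upper break. We also answer the question of Elder and
Keating: The converse to Hasse-Arf holds over a local field if and
only if $p>2$ and the field is $\Q_p$ or has characteristic $p$.
\end{abstract}

\section{Introduction}

Let $L/K$ be a finite totally ramified Galois extension of local
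fields with residue characteristic $p$, and set $G=\Gal(L/K)$. The
upper ramification breaks of $L/K$ are rational numbers, and by the
Hasse-Arf theorem \cite[V]{cl} they are integers when $G$ is abelian.
Elder and Keating \cite[Theorem~6.2]{EK} showed that for $p>2$ no
other group has this property: Each nonabelian $G$ which occurs in
this way also occurs, over a suitable local field, with a nonintegral
upper break. Inoue \cite{inoue} extended their theorem to imperfect
residue fields, and Elder \cite{elder} found the possible breaks for
nonabelian groups of order $p^3$ in characteristic $p$. The examples
of characteristic 0 in \cite{EK,inoue} are transported from
characteristic $p$, so the absolute ramification index of the base
field is taken larger than all the breaks. Say that the \emph{strong
converse} holds for $K$ if every nonabelian group which occurs as the
Galois group of a totally ramified extension of $K$ also occurs in
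this way over $K$ with a nonintegral upper break. Remark~6.5 of
\cite{EK} asks for which $K$ the strong converse holds, and leaves
the fields of characteristic 0 open.

In this paper we find the exact condition on a base field of
characteristic 0 under which a given group can have a nonintegral
break, up to unramified extension of the base. The problem reduces at
once to nonabelian $p$-groups $P$. Let $\mho_j(P)$ be the subgroup
generated by the $p^j$th powers in $P$, and let $d$ be the largest
integer such that $[P,P]\le\mho_d(P)$. Consider the condition
\begin{equation} \label{M}
[x,y]\in\langle x^{p^d},y^{p^d}\rangle\,\mho_{d+1}(P)
\quad\text{for all }x,y\in P.
\end{equation}
With $\varphi$ denoting Euler's function, we define
\begin{equation} \label{eps}
\eps(P)=\begin{cases}
\varphi(p^d)&\text{if (\ref{M}) holds,}\\
\lfloor\varphi(p^d)/2\rfloor+1&\text{otherwise.}
\end{cases}
\end{equation}
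Let $K$ have characteristic 0 and absolute ramification index $e$.
Theorem~\ref{main} says that if $e<\eps(P)$ then the conclusion of
the Hasse-Arf theorem holds for all totally ramified $P$-extensions
of $K$, while if $e\ge\eps(P)$ it fails over some finite unramified
extension $K'$ of $K$. For example, when $e=1$ the $p$-groups which
always have integral breaks are precisely the powerful ones. There is
no restriction on $p$ or on the perfect residue field.

If $K\ne\Q_3(\sqrt3)$ is a finite extension of $\Q_p$ which does not
contain $\mu_p$, we show that one can take $K'=K$ as soon as $K$ has
any totally ramified $P$-extension. For the remaining fields we do
not determine the smallest $K'$; it can be larger than $K$
(Remark~\ref{Q3}). In Theorem~\ref{strong} we settle the question of
\cite{EK} for all local fields. The only ones of characteristic 0 for
which the strong converse holds are the fields $\Q_p$ with $p>2$.

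Section~\ref{ram} collects facts about ramification of Galois
representations, and Section~\ref{groups} contains the group theory.
In Section~\ref{int} we prove integrality for $e<\eps(P)$. The idea
of passing to a large abelian normal subgroup, where $p$th powers
shift the filtration by $e$, is due to Sen \cite{sen}. To reach the
exact threshold we combine it with estimates for groups of class 2.
In Section~\ref{nonint} we construct nonintegral breaks for
$e\ge\eps(P)$. We follow \cite{EK} in reducing to minimal nonabelian
groups, but the breaks we need may exceed $e$, so we work directly in
characteristic 0. Section~\ref{Gext} contains the main theorems.

From now on $K$ denotes a complete discretely valued field with
perfect residue field $k$ of characteristic $p$. It has
characteristic 0 unless we say otherwise. We write $v_K$, $\OO_K$,
$\M_K$, $\pi_K$ for its normalized valuation, ring of integers,
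maximal ideal, and a uniformizer, and we put $U_K^i=1+\M_K^i$. The
completion of the maximal unramified extension of $K$ is $\breve K$.
We set $\mho=\mho_1$ and
\[e=v_K(p),\qquad e'=\frac{pe}{p-1},\qquad
\theta(v)=\min\{pv,v+e\}.\]

\section{Ramification of Galois representations} \label{ram}

In this section we fix notation and recall some standard facts, for
which we refer to \cite{cl,FV}. Let $\Gamma=\Gamma_K$ be the absolute
Galois group of $K$, with upper ramification subgroups $\Gamma^v$.
All our representations are complex, and their images are finite
$p$-groups. A character is a representation of dimension 1. The
\emph{break} $s(\rho)$ of a representation $\rho$ is the largest
upper break of the extension it cuts out; we put $s(\rho)=0$ if
$\rho$ is unramified. Every upper break of a totally ramified Galois
$p$-extension is the break of an irreducible representation of its
Galois group. If $s(\rho)>s(\rho')$ then
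$s(\rho\otimes\rho')=s(\rho)$.

Let $F/K$ be a totally ramified Galois extension whose upper breaks
are at most $t$, and let $\psi=\psi_{F/K}$ be its Herbrand function.
Then
\begin{equation} \label{psi}
\Gamma_K^v=\Gamma_F^{\psi(v)},\qquad
\psi(v)=\psi(t)+[F:K](v-t)\qquad\text{for }v>t.
\end{equation}
In particular, if $F/K$ has degree $p$ and break $b$, and $\chi$ is a
character of $\Gamma_F$, then
\begin{equation} \label{ind}
s(\Ind\chi)=\max\left\{b,\;b+\frac{s(\chi)-b}{p}\right\}.
\end{equation}

The $p$th power map takes $U_K^i$ into $U_K^{\theta(i)}$. The induced
map $U_K^i/U_K^{i+1}\ra U_K^{\theta(i)}/U_K^{\theta(i)+1}$ is
bijective unless $i=e/(p-1)$, in which case its kernel has order at
most $p$. Put $X=X_K=\Hom(\Gamma_K,\F_p)$. We fix a primitive $p$th
root of unity $\zeta\in\C$ and write $s(\omega)=s(\zeta^\omega)$ for
$\omega\in X$.

\begin{lemma} \label{cft}
Suppose $k$ is finite or algebraically closed.
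\begin{enumerate}[(a)]
\item Let $A$ be the Galois group of a totally ramified abelian
$p$-extension of $K$. Then $\mho(A^v)\le A^{\theta(v)}$ for $v>0$,
with equality if $v>e/(p-1)$.
\item Every $\omega\in X$ has $s(\omega)\le e'$. Those with
$s(\omega)<e'$ form a subspace of codimension at most 1, and their
nonzero breaks are prime to $p$.
\item Let $F/K$ be a ramified $C_p$-extension with break $b$ and
group $\langle\sigma\rangle$. If $\nu\in X_F$ and $(\sigma-1)\nu$ is
ramified then $s((\sigma-1)\nu)\le s(\nu)-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local class field theory, in the form \cite{geom} when $k$ is
algebraically closed, matches the unit filtration with the upper
ramification filtration. It turns the above description of the $p$th
power map into (a) and (b) (see also \cite{sen}), and the inclusion
$(U_F^i)^{\sigma-1}\subset U_F^{i+b}$ into (c).
\end{proof}

View $B\in\bigwedge^2X$ as an alternating form on $\Gamma$, and let
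$W(B)$ be the smallest subspace $W$ of $X$ with $B\in\bigwedge^2W$.
We say that a nonzero representation $\rho$ \emph{has form} $B$ if
$\rho([g,h])$ is the scalar $\zeta^{B(g,h)}$ for all $g,h\in\Gamma$.
The irreducible ones are Heisenberg representations, whose arithmetic
was studied by Zink (see \cite{biswas}). Forms add under tensor
products. If $\rho,\rho_0$ are irreducible with the same form then
$\rho\otimes\rho_0^\vee$ is a sum of characters, so
\begin{equation} \label{twist}
\rho\cong\rho_0\otimes\chi\quad\text{for some character }\chi.
\end{equation}

Let $\lambda,\omega\in X$ be linearly independent, let $F$ be the
field cut out by $\lambda$, and choose $\sigma\in\Gamma$ with
$\lambda(\sigma)=1$. If $\chi$ is a character of $\Gamma_F$ such that
\begin{equation} \label{lift}
\chi(\sigma h\sigma^{-1}h^{-1})=\zeta^{\omega(h)}
\quad\text{for all }h\in\Gamma_F,
\end{equation}
then $\Ind\chi$ is irreducible and has form $\lambda\wedge\omega$. We
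let $\sigma$ act on $X_F$ by $(\sigma\nu)(h)=\nu(\sigma
h\sigma^{-1})$.

\begin{lemma} \label{D}
Suppose $\omega$ is the corestriction of $\nu\in X_F$. Set
$\chi=\zeta^{(\sigma-1)^{p-2}\nu}$ and $D(\nu)=\Ind\chi$. Then
$D(\nu)$ has form $\lambda\wedge\omega$, and its image has order
$p^3$. If $p>2$ the image has exponent $p$. If $p=2$ it is the
dihedral group $D_4$, and the image of $\Gamma_F$ has exponent 2.
\end{lemma}

\begin{proof}
We have $\omega|_{\Gamma_F}=(1+\sigma+\cdots+\sigma^{p-1})\nu
=(\sigma-1)^{p-1}\nu$, which is (\ref{lift}). The group $\Gamma_F$
acts by diagonal matrices of order dividing $p$. If $p=2$ the image
is a nonabelian group of signed permutation matrices, hence is $D_4$.
Let $p>2$ and $g\notin\Gamma_F$. Then $g^p$ acts by the scalar
$\chi(g^p)$. This is 1, because $p-2\ge1$ and $\sigma$ fixes the
class of $g^p$ in $\Gamma_F^{\mathrm{ab}}$. So the image has exponent
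$p$. Its center is cyclic of index $p^2$, so its order is $p^3$.
\end{proof}

\section{Powerful and minimal nonabelian $p$-groups} \label{groups}

Recall that a $p$-group $G$ is \emph{powerful} if
$[G,G]\le\mho_1(G)$ when $p>2$, or $[G,G]\le\mho_2(G)$ when $p=2$.

\begin{lemma} \label{powerful}
Let $G$ be a $p$-group and put $P_j=\mho_j(G)$. Suppose that
$[G,G]\le P_d$ with $\varphi(p^d)\ge2$.
\begin{enumerate}[(a)]
\item $P_j/P_{j+1}$ is elementary abelian and central in $G/P_{j+1}$.
The map $x\mapsto x^p$ takes $P_j$ onto $P_{j+1}$ and induces a
homomorphism $P_j/P_{j+1}\ra P_{j+1}/P_{j+2}$.
\item If $[x,y]\in P_n$ then
$[x^p,y]\equiv[x,y]^p\equiv[x,y^p]\pmod{P_{n+2}}$.
\item $[P_i,P_j]\le P_{i+j+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is powerful, so Theorem~2.7 of \cite{DDMS} gives (a).
It also gives $[P_n,G]\le P_{n+1}$, and $[P_n,G]\le P_{n+2}$ if
$p=2$. Put $S=\langle x,[x,y]\rangle$. By the Hall-Petrescu formula
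$[x^p,y]\equiv[x,y]^p$ modulo $\mho(\gamma_2(S))\gamma_p(S)$, where
$\gamma_i(S)$ is the lower central series. This subgroup lies in
$P_{n+2}$, which by symmetry proves (b). Part (c) follows from (a)
and (b) by induction on $i+j$.
\end{proof}

As in \cite{EK}, a nonabelian $p$-group is called \emph{minimal
nonabelian} if all its proper quotients are abelian. Equivalently,
its center is cyclic and its commutator subgroup has order $p$. The
quotient by the center is then elementary abelian, and commutators
define a nondegenerate alternating form on it.

For $p>2$ these groups are listed in \cite[Proposition~4.2]{EK}. They
are generated by $x_1,y_1,\ldots,x_n,y_n$ and a central element $z$
of order $p^d$, with $[x_i,y_i]=z^{p^{d-1}}$ and all other pairs of
generators commuting. In $H(n,d)$ all the $x_i,y_i$ have order $p$.
In $A(n,d)$ the same holds except that $x_1^p=z$. The groups of
exponent $p^{d+1}$ are thus $H(n,d+1)$ and, if $d\ge1$, $A(n,d)$. The
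rank (the least number of generators) of $H(n,d+1)$ is $2n+1$ when
$d\ge1$, and the other groups have rank $2n$. For $p=2$ and $d\ge2$
we define $A(1,d)$ by the same presentation. The classification for
$p=2$ is also known \cite{newman}; we need it in the following form.

\begin{lemma} \label{two}
A minimal nonabelian 2-group is a central product of $j\ge0$ copies
of $D_4$ and a group $E$ which is cyclic of order at least 2, or
$Q_8$, or $A(1,i)$ with $i\ge2$.
\end{lemma}

\begin{proof}
Let $G$ be the group and $Z$ its center. Two noncommuting involutions
generate a copy of $D_4$, and $G$ is the central product of this
subgroup and its centralizer, whose center is $Z$. By induction we
may therefore assume that all involutions of $G$ commute. If $|Z|=2$
then squaring is a nondegenerate quadratic form on $G/Z$ with no
hyperbolic plane, so $G\cong Q_8$. If $|Z|=2^i\ge4$ then squaring
induces a linear map $G/Z\ra Z/Z^2$. Its kernel is represented by
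elements of order at most 2, so it is an isotropic subspace of
codimension at most 1. Hence $G/Z$ has rank 2, the map is nonzero,
and $G\cong A(1,i)$.
\end{proof}

Say that a minimal nonabelian group of exponent $p^{d+1}$ is
\emph{admissible} for $K$ if either $\varphi(p^d)\le e$, or
$\varphi(p^d)<2e$ and the group is not $A(1,d)$.

\begin{prop} \label{quotient}
If $P$ is a nonabelian $p$-group with $\eps(P)\le e$ then $P$ has an
admissible minimal nonabelian quotient.
\end{prop}

\begin{proof}
Let $d$ be as in (\ref{eps}). The group $P/\mho_{d+1}(P)$ is
nonabelian, and all its nonabelian quotients have exponent $p^{d+1}$.
This settles the case $\varphi(p^d)\le e$. Otherwise
$e<\varphi(p^d)<2e$ and (\ref{M}) fails for some $x,y$. By
Lemma~\ref{powerful}(a) the subgroup
$\langle x^{p^d},y^{p^d}\rangle\mho_{d+1}(P)$ is normal. Enlarge it
to a normal subgroup $R$ which is maximal subject to $[x,y]\notin R$.
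Then $P/R$ has cyclic center, and its commutator subgroup is central
of exponent $p$. So $P/R$ is minimal nonabelian. It contains two
noncommuting elements of order dividing $p^d$. In $A(1,d)$ all such
elements lie in the abelian subgroup $\langle z,y_1\rangle$, so
$P/R\not\cong A(1,d)$.
\end{proof}

\section{$p$-extensions with integral upper breaks} \label{int}

In this section we extend the Hasse-Arf theorem to the groups $P$
with $\eps(P)>e$. Base change to $\breve K$ does not affect the
ramification filtration of a totally ramified extension, so we assume
in this section that $k$ is algebraically closed. We begin with
groups of class 2. The bound on $s(D(\nu))$ in the next proof is
related to Abrashkin's computation \cite{abr} of the largest breaks
of extensions with bounded exponent and class.

\begin{prop} \label{class2}
Let $G=\Gal(L/K)$ be a $p$-group such that $[G,G]$ is central and has
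exponent dividing $p$. Then $\mho(G^v)=G^{v+e}$ in each of the
following cases:
\begin{enumerate}[(a)]
\item $v\ge2e/(p-1)$.
\item $G$ has an abelian subgroup of index $p$ whose fixed field has
break $b$, and $v>e/(p-1)+b/p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda,\omega\in X$ be independent and let $F$ be the field cut
out by $\lambda$. Since $\Gamma$ has cohomological dimension 1,
$\omega$ is the corestriction of some $\nu\in X_F$
\cite[I.3.3, II.3.3]{cg}. Lemma~\ref{cft} gives $s(\nu)\le pe'$ and
$s((\sigma-1)^{p-2}\nu)\le pe'-(p-2)s(\lambda)$. Hence by (\ref{ind})
\begin{equation} \label{Dbound}
s(D(\nu))\le e'+s(\lambda)/p.
\end{equation}

It suffices to show that an irreducible representation $\rho$ of $G$
kills $\mho(G^v)$ if and only if it kills $G^{v+e}$. By hypothesis
$\rho$ has a form $B$. Write $B=\sum\lambda_i\wedge\omega_i$ with
nonzero terms. In case (a) we can arrange that $s(\lambda_i)<e'$ by
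Lemma~\ref{cft}(b). In case (b) the form vanishes on a subgroup of
index $p$, so we need at most one term, and $s(\lambda_1)=b$. In both
cases $v>e/(p-1)+s(\lambda_i)/p$ for all $i$. For $p=2$ this implies
$v>s(\lambda_i)$, since $s(\lambda_i)\le2e$.

Let $\rho_0$ be an irreducible constituent of the tensor product of
the corresponding representations $D(\nu_i)$. By (\ref{Dbound}) it
kills $\Gamma^{v+e}$, and by Lemma~\ref{D} it kills $g^p$ for all
$g\in\Gamma^v$. By (\ref{twist}) we have
$\rho\cong\rho_0\otimes\chi$. The claim for $\rho$ is therefore
equivalent to the claim for $\chi$, which holds by
Lemma~\ref{cft}(a).
\end{proof}

\begin{lemma} \label{senstep}
Let $G=\Gal(L/K)$ be a $p$-group, let $N\trianglelefteq G$, and let
$t>0$ be such that $G^x\le N$ for all $x>t$. Then $\mho(G^v)=G^{v+e}$
in each of the following cases:
\begin{enumerate}[(a)]
\item $N$ is abelian and $v-t\ge e/(p-1)$.
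\item $[N,N]$ is central in $N$ of exponent dividing $p$, and
$v-t\ge2e/(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=L^N$ and $e_F=[F:K]e$. By (\ref{psi}) we have
$G^v=N^{\psi(v)}$, $G^{v+e}=N^{\psi(v)+e_F}$, and
$\psi(v)>[F:K](v-t)$. Apply Lemma~\ref{cft}(a) or
Proposition~\ref{class2}(a) to $L/F$.
\end{proof}

\begin{theorem} \label{integral}
Let $G=\Gal(L/K)$ be a $p$-group, and let $d$ satisfy
$[G,G]\le\mho_d(G)$ and $\varphi(p^d)>e$. Assume either that
$\varphi(p^d)\ge2e$ or that $G$ satisfies (\ref{M}) for this $d$.
Then the upper breaks of $L/K$ are integers. Furthermore,
$\mho(G^v)\le G^{\theta(v)}$ for all $v>0$, with equality if
$v>e/(p-1)$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, keeping $d$ fixed. The abelian case
follows from Hasse-Arf and Lemma~\ref{cft}(a). The hypotheses pass to
quotients, and the conclusions can be checked in the images of the
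irreducible representations of $G$. So we may assume that $G$ is
nonabelian with cyclic center. Let $Z$ be its unique minimal normal
subgroup. The theorem holds for $G/Z$.

Put $P_j=\mho_j(G)$ and let $m\ge d$ be maximal with $P_m\ne1$. By
Lemma~\ref{powerful} we have $P_m=Z$, and $x\mapsto x^{p^m}$ is a
homomorphism of $G$ onto $Z$. Let $H$ be its kernel and let $b$ be
the break of $L^H/K$. Let $w$ be maximal with $\mho(G^w)\ne1$. Note
that $\mho(G^vZ)=\mho(G^v)$ for all $v$. Hence $w$ is an upper break
of $L^Z/K$, so $w\in\Z$.

Set $c=\theta^{d-1}(1)$. Either $c=p^{d-1}$ or $c>e'$. Thus the
integer $c$ exceeds $e/(p-1)$, and $c\ge2e/(p-1)$ if
$\varphi(p^d)\ge2e$. Choose $g\in G^b\smallsetminus H$. The theorem
for $G/Z$ gives $g^{p^{m-1}}\in G^{\theta^{m-1}(b)}Z$, while
$g^{p^m}\ne1$. Since the slopes of $\theta$ are at least 1 we get
\begin{equation} \label{w}
w\ge\theta^{m-1}(b)\ge c+(m-d)e+b-1.
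\end{equation}
The theorem for $G/Z$ also shows, by induction on $j\le m$, that
\begin{equation} \label{tj}
G^v\le P_j\quad\text{for }v>t_j:=\frac{e}{p-1}+je.
\end{equation}
If (\ref{M}) holds then for $x,y\in H$ there is $h\in H$ such that
\begin{equation} \label{H}
[x,y]\equiv h^{p^d}\pmod{P_{d+1}},
\quad\text{and hence}\quad[x,y]^{p^{m-d}}=1.
\end{equation}

We claim that $\mho(G^v)=G^{v+e}$ for all $v\ge w$. Suppose first
that $\varphi(p^d)\ge2e$. If $m=d$ then $[G,G]=Z$ and
$w\ge2e/(p-1)$, so Proposition~\ref{class2}(a) applies. If $m>d$ then
$P_{m-d}$ is abelian by Lemma~\ref{powerful}(c), and
$w-t_{m-d}\ge e/(p-1)$ by (\ref{w}). So the claim follows from
(\ref{tj}) and Lemma~\ref{senstep}(a). Now suppose that (\ref{M})
holds. There are four cases.

If $m=d$ then $[G,G]=Z$, and $H$ is abelian by (\ref{H}). Since
\[w\ge\frac{e+1}{p-1}+b-1>\frac{e}{p-1}+\frac bp,\]
Proposition~\ref{class2}(b) applies.

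If $m=d+1$ then $[x^p,y]=[x,y]^p=1$ for $x,y\in H$, by
Lemma~\ref{powerful}(b) and (\ref{H}). So $\mho(H)Z$ is central in
$H$, and (\ref{H}) shows that $[H,H]$ is central in $H$ of exponent
dividing $p$. We have $w-b\ge c+e-1\ge2e/(p-1)$, where for $p=2$ we
use $c\ge e+1$. Apply Lemma~\ref{senstep}(b) with $N=H$ and $t=b$.

If $m=d+2$ let $N$ be the kernel of the homomorphism $P_1\ra Z$ given
by $y\mapsto y^{p^{m-1}}$. Then $N=\{x^p:x\in H\}$ and $Z\le N$. By
Lemma~\ref{powerful}(b) and (\ref{H}) we have
$[x^p,y^p]=[x,y]^{p^2}=1$ for $x,y\in H$, so $N$ is abelian. Put
$t=e+\max\{b,e/(p-1)\}$. For $v>t$ the theorem for $G/Z$ gives
$G^v\le\mho(G^{v-e})Z\le\mho(H)Z=N$. Since $w-t\ge e$ by (\ref{w}),
Lemma~\ref{senstep}(a) applies.

If $m\ge d+3$ then $P_{m-d-1}$ is abelian and $w-t_{m-d-1}>e$, so
Lemma~\ref{senstep}(a) applies again. This proves the claim.

By the claim the largest upper break of $L/K$ is the integer
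$w+e=\theta(w)$. The other upper breaks are breaks of $L^Z/K$, since
$Z\le G^{w+e}$. Finally, $\mho(G^v)$ and $G^{\theta(v)}$ are both
trivial for $v>w$, and both contain $Z$ for $v\le w$. So the last
assertion for $G$ follows from the same assertion for $G/Z$.
\end{proof}

\section{Nonintegral upper breaks over a given field} \label{nonint}

In this section we realize every admissible minimal nonabelian group
with a nonintegral upper break. Through Proposition~\ref{odd} we
assume that $p>2$ and that $K/\Q_p$ is finite, with residue degree
$f$. We identify characters of $\Gamma_K$ with characters of
$K^\times$.

Suppose $\rho$ has form $B$ and $\rho(g)^p$ is a scalar
$\eta_\rho(g)$ for every $g$; the second condition is automatic for
irreducible $\rho$. Since $p>2$, $\eta_\rho$ is a character. It is
multiplicative under tensor products and is inherited by
constituents. Let $\rho$ be irreducible, let $\dim W(B)=2n>0$, and
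let $\eta_\rho$ have order $p^d$. Define $\iota\in X$ by
$\zeta^\iota=\eta_\rho^{p^{d-1}}$ if $d\ge1$, and put $\iota=0$ if
$d=0$. The image of $\rho$ is minimal nonabelian of exponent
$p^{d+1}$, and $W(B)$ is the dual of its quotient by the center.
Therefore
\begin{equation} \label{type}
\rho(\Gamma)\cong\begin{cases}
A(n,d)&\text{if }d\ge1\text{ and }\iota\in W(B),\\
H(n,d+1)&\text{otherwise.}
\end{cases}
\end{equation}
The dual of the Frattini quotient is $W(B)+\F_p\iota$. So $\rho$ cuts
out a totally ramified extension if and only if this space has no
nonzero unramified element.

We will use Artin-Schreier equations in characteristic 0; see
\cite{MW} or (2.4) and (2.5) in \cite[III]{FV}. For $0<b<e'$ with
$p\nmid b$, the $C_p$-extensions of $K$ with break $b$ are the fields
$F=K(Y)$ with $Y^p-Y=\beta\in K$ and $v_K(\beta)=-b$. Expanding the
equation for $\sigma Y$ shows that there is a generator $\sigma$ of
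$\Gal(F/K)$ with
\begin{equation} \label{delta}
\sigma Y=Y+1+\delta,\qquad v_F(\delta)\ge pe-(p-1)b.
\end{equation}
Let $\lambda_\beta\in X$ cut out $F$ and satisfy
$\lambda_\beta(\sigma)=1$. Since $Y$ may be multiplied by a $(p-1)$st
root of unity, every element of $X$ with break $b$ is some
$\lambda_\beta$.

The number $a+b/p$ in the next lemma appears in characteristic $p$ in
\cite[Proposition~5.2]{EK}, and the special role of the case
$p\mid a+b$ is visible in the formulas of \cite{elder}.

\begin{lemma} \label{minimal}
Let $\lambda=\lambda_\beta$ and $\omega\in X$ have breaks
$b\le a<e'$, and suppose they cut out a totally ramified
$C_p^2$-extension with upper breaks $b,a$. Then there is an
irreducible representation $\rho=\rho(\lambda,\omega)$ with form
$\lambda\wedge\omega$ and break $a+b/p$, on which $\Gamma^{a+b/p}$
acts by scalars, such that
\begin{equation} \label{eta}
\eta_\rho(1+\xi)=\zeta^{\omega(1+\beta\xi^p)}
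\quad\text{for all }\xi\in K\text{ with }pv_K(\xi)\ge a+b.
\end{equation}
In particular $ps(\eta_\rho)\le a+b$, with equality if $p\mid a+b$.
\end{lemma}

\begin{proof}
Let $\N=\N_{F/K}$. The break of $\omega\circ\N$ is $a_1=b+p(a-b)$.
Put $\ell=a_1+b=pa-(p-2)b$. The formula
\[\chi(\sigma y/y)=\zeta^{\omega(\N y)}\qquad(y\in F^\times)\]
defines a character of $\ker\N$, since $\omega\circ\N$ vanishes on
$K^\times$. If $y\notin K^\times U_F^{a_1+1}$ then either
$p\nmid v_F(y)$, or $yK^\times$ meets $U_F^j\smallsetminus U_F^{j+1}$
for some $j\le a_1$ prime to $p$. Then $v_F(\sigma y/y-1)$ equals $b$
or $j+b$, so it is at most $\ell$. It follows that $\chi$ is trivial
on $\ker\N\cap U_F^{\ell+1}$. It is nontrivial on
$\ker\N\cap U_F^\ell$, as we see by taking $y\in U_F^{a_1}$. Extend
$\chi$ to a character of $F^\times/U_F^{\ell+1}$ of $p$-power order
and put $\rho=\Ind\chi$. Then (\ref{lift}) holds, and $s(\rho)=a+b/p$
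by (\ref{ind}). The conjugates of $\chi$ agree on $U_F^\ell$ because
$\ell>a_1$, so $\Gamma^{a+b/p}$ acts by scalars. As $p$ is odd, the
monomial matrices $\rho(g)$ satisfy $\rho(g)^p=\det\rho(g)$. Thus
$\eta_\rho=\det\rho=\chi|_{K^\times}$.

Let $pv_K(\xi)\ge a+b$, and set
\[Q(T)=\sum_{i=0}^{p-1}\binom Ti\xi^i,\qquad y=Q(Y).\]
Since $v_F(Y\xi)\ge a$, the element $y$ is a unit. We have
\[Q(Y+1)=(1+\xi)y-\binom Y{p-1}\xi^p,\]
and the last term has valuation at least $pa+b>\ell$. By
(\ref{delta}) and the inequality $a<e'$,
\[v_F(\sigma y-Q(Y+1))\ge v_F(\delta\xi)\ge pe+a-(p-2)b>\ell.\]
Hence $\sigma y/y\in(1+\xi)U_F^{\ell+1}$, and
$\eta_\rho(1+\xi)=\zeta^{\omega(\N y)}$.

The coefficient of $\xi^i$ in $\N y$ is a symmetric polynomial of
degree at most $i$ in the roots of $T^p-T-\beta$. So $\N y$ is a
universal polynomial in $\Z_{(p)}[\beta,\xi]$ in which $\beta^j\xi^i$
occurs only for $i\ge pj$. Modulo $p$, the sum of the terms with
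$j=0$ is
\[\prod_{r=0}^{p-1}Q(r)=(1+\xi)^{p(p-1)/2}\equiv1\pmod{(p,\xi^p)}.\]
To find the coefficient of $\beta\xi^p$ we may keep only terms of top
degree, and so replace $Q(T)$ by $\sum_{i<p}(T\xi)^i/i!$ and
$T^p-T-\beta$ by $T^p-\beta$. The logarithm of this truncated
exponential is $T\xi-(T\xi)^p/p!$ modulo $\xi^{p+1}$. Summing over
the roots shows that the coefficient is $-1/(p-1)!\equiv1\pmod p$.
Finally, $v_K(\beta\xi^p)\ge a$, while $v_K(\xi^p)>a$ and
$v_K(p\xi)>e+a/p>a$. Therefore
$\N y\equiv1+\beta\xi^p\pmod{\M_K^{a+1}}$, which proves (\ref{eta}).
\end{proof}

The next lemma lets us correct $\eta_\rho$ without changing the break
of $\rho$.

\begin{lemma} \label{adjust}
Let $\omega,a,b$ be as in Lemma~\ref{minimal} and let $\eta$ be a
character with $ps(\eta)<a+b$. Then there is a representation $\tau$
with $\eta_\tau=\eta$, $s(\tau)<a+b/p$, and form
$\lambda'\wedge\omega$, where $\lambda'$ is a (possibly empty) sum of
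ramified elements of $X$ with breaks less than $b$.
\end{lemma}

\begin{proof}
We use induction on $j=s(\eta)$. If $pj\le a$ then $j<e/(p-1)$, so
the $p$th power map $K^\times/U_K^{j+1}\ra K^\times/U_K^{pj+1}$ is
injective. Hence $\eta=\tau^p$ for a character $\tau$ with
$s(\tau)\le a$. Otherwise $b'=pj-a$ is prime to $p$ and $0<b'<b$.
Every nontrivial character of $U_K^j/U_K^{j+1}$ is given by
$1+\xi\mapsto\zeta^{\omega(1+\beta'\xi^p)}$ for some $\beta'$ with
$v_K(\beta')=-b'$. By (\ref{eta}) we can thus choose
$\tau_1=\rho(\lambda_{\beta'},\omega)$ so that
$s(\eta/\eta_{\tau_1})<j$. Take the tensor product of $\tau_1$ with
the representation given by the inductive hypothesis for
$\eta/\eta_{\tau_1}$.
\end{proof}

\begin{prop} \label{odd}
Let $p>2$ and let $K/\Q_p$ be finite with $(p,e,f)\ne(3,2,1)$. Let
$G$ be an admissible minimal nonabelian $p$-group with
$\rank(G)\le ef$. Then $K$ has a totally ramified $G$-extension whose
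largest upper break is not an integer.
\end{prop}

\begin{proof}
Write $G=H(n,d+1)$ or $G=A(n,d)$. There are $e$ integers
$r_1<\cdots<r_e$ in $(0,e')$ which are prime to $p$. For each such
$r$, every homomorphism $U_K^r/U_K^{r+1}\ra\F_p$ extends to an
element of $X$.

If $d=0$ put $\eta^*=1$. If $d\ge1$ then $\varphi(p^d)<2e$ implies
that $(p^d\pm1)/2$ are among the $r_i$. So $e\ge2$ and
$p^d\le r_{e-1}+r_e$. In this case let $\eta^*$ be a character with
break $p^{d-1}$ and $\eta^*(\pi_K)=1$. Since $p^{d-1}<e'$, raising to
the power $p^{d-1}$ maps $U_K^1/U_K^2$ bijectively to
$U_K^{p^{d-1}}/U_K^{p^{d-1}+1}$. Hence $\eta^*$ has order $p^d$, and
$(\eta^*)^{p^{d-1}}=\zeta^\iota$ with $s(\iota)=1$. We construct a
representation $\rho$ with $\eta_\rho=\eta^*$.

Suppose $G=A(1,d)$. Then $p^d\le e'$. Take $\lambda=\iota$, $b=1$,
and $a=p^d-1$. By (\ref{eta}) we can choose $\omega$ with break $a$
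so that $\eta_{\rho(\lambda,\omega)}$ agrees with $\eta^*$ on
$U_K^{p^{d-1}}$. Lemma~\ref{adjust} gives $\tau$ with form 0 such
that $\rho=\rho(\lambda,\omega)\otimes\tau$ has $\eta_\rho=\eta^*$.
By (\ref{type}), an irreducible constituent of $\rho$ cuts out a
totally ramified $G$-extension, and its break is $a+1/p$.

For the other groups we take $a=r_e$. If $f\ge2$ we take $b=a$. If
$f=1$ we take $b=r_{e-1}$, unless $r_{e-1}+r_e$ is a multiple of $p$
greater than $p^d$; in that case $e\ge3$ because
$(p,e,f)\ne(3,2,1)$, and we take $b=r_{e-2}$. As consecutive $r_i$
differ by 1 or 2, one of the following holds:
\begin{enumerate}[(i)]
\item $p\nmid a+b$ and $ps(\eta^*)<a+b$.
\item $f=1$, $d\ge1$, and $a+b=p^d$.
\end{enumerate}
If $d\ge1$ then $\rank(G)\ge3$, so $b>1$ except when
$(p,e,f)=(3,3,1)$ and $G=H(1,2)$. We postpone this case.

For each $r=r_i$ choose $f$ elements of $X$ with break $r$ whose
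restrictions to $U_K^r$ are linearly independent, including $\iota$
if $d\ge1$. From these $ef$ elements select distinct
$\lambda_1,\omega_1,\ldots,\lambda_n,\omega_n$, with
$s(\lambda_1)=b$, $s(\omega_1)=a$, and $s(\lambda_i)\le s(\omega_i)$.
If $d\ge1$ we require that $\iota$ be selected exactly when
$G=A(n,d)$. This is possible since $\rank(G)\le ef$ and $b>1$. For
$i\ge2$ we have $s(\lambda_i)\le b$ and $s(\omega_i)\le a$, and these
inequalities are strict if $f=1$.

Put $\rho_1=\bigotimes_i\rho(\lambda_i,\omega_i)$ and $u=a+b/p$. Then
$s(\rho_1)\le u$ and $\Gamma^u$ acts on $\rho_1$ by a character. If
this character is trivial, which can only happen when $f\ge2$, we
replace the first factor by its dual and $\omega_1$ by $-\omega_1$.
Since $p>2$ the character is then nontrivial. In case (i)
Lemma~\ref{minimal} gives $ps(\eta^*/\eta_{\rho_1})<a+b$. In case
(ii) it gives $s(\eta_{\rho_1})=p^{d-1}$, and since $f=1$ the same
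inequality holds after we replace $\eta^*$ by a suitable power with
exponent prime to $p$. By Lemma~\ref{adjust} there is $\tau$ with
$s(\tau)<u$ such that $\rho=\rho_1\otimes\tau$ has $\eta_\rho=\eta^*$
and form
\[(\lambda_1+\lambda')\wedge\omega_1
+\sum_{i\ge2}\lambda_i\wedge\omega_i,\qquad s(\lambda')<b.\]
Adding $\lambda'$ does not change the restriction of $\lambda_1$ to
$U_K^b$. So by (\ref{type}) an irreducible constituent of $\rho$ cuts
out a totally ramified $G$-extension. Its break is $u\notin\Z$.

In the postponed case we take $\lambda,\omega$ with breaks $2,4$.
Then $\eta_{\rho(\lambda,\omega)}$ has break 2, so it agrees on
$U_K^2$ with $\eta^*=\zeta^\iota$, where
$\iota=\pm\lambda+\lambda_0$ and $s(\lambda_0)=1$. We apply
Lemma~\ref{adjust} and (\ref{type}) as before, and obtain an
$H(1,2)$-extension with largest break $14/3$.
\end{proof}

\begin{prop} \label{even}
Let $K/\Q_2$ be finite and let $G$ be an admissible minimal
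nonabelian 2-group. Then $\breve K$ has a $G$-extension whose largest
upper break is not an integer.
\end{prop}

\begin{proof}
We may assume $k\ne\F_2$. We first construct three kinds of
representations of $\Gamma_{\breve K}$, the inertia group of $K$.

Let $\varphi(2^i)<2e$. Then $\theta^i(1)=2^i\le2e$ if
$\varphi(2^i)\le e$, and $\theta^i(1)=2^{i-1}+e\le3e-1$ otherwise.
Since $k\ne\F_2$, the group $U_K^1/U_K^{\theta^i(1)+1}$ has exponent
$2^{i+1}$. This gives a character $\chi_i$ of $\Gamma_{\breve K}$ of
order $2^{i+1}$ and break $\theta^i(1)$, such that $\chi_i^{2^i}$ has
break 1.

Let $F/K$ be quadratic with break 1. Since
$K^\times\cap U_F^3=U_K^2$, the quadratic character of $F/K$ extends
from $K^\times$ to a character $\chi$ of $F^\times$ with break 2.
Then $\Ind\chi$ has determinant 1 and break $3/2$. Squaring maps
$U_F^1/U_F^2$ onto $U_F^2/U_F^3$, so $\chi$ has order 4 on $U_F^1$.
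The image of inertia in $\mathrm{SL}_2(\C)$ is therefore generated by
a diagonal matrix of order 4 and an antidiagonal matrix, so it is
$Q_8$. (Compare the example in the exercises of \cite[IV]{cl}.)

Let $F/\breve K$ be quadratic with odd break $b$, and let
$\nu\in X_F$ correspond to $\sqrt y$. The corestriction $\omega$ of
$\nu$ corresponds to $\sqrt{\N y}$. If $y=\pi_F$ then $s(\nu)=4e$ and
$s(\omega)=2e$, so $D(\nu)$ has break $2e+b/2$. We call this a large
dihedral representation. Now let $b=1$. Since $\N$ is surjective, any
$\omega$ with break 1 which does not cut out $F$ arises from a unit
$y$. Then $s(\nu)\le4e-1$, so $s(D(\nu))\le2e$. We call this a small
dihedral representation. If $i\ge2$ and $F$ is cut out by
$\chi_i^{2^i}$, then in either case the image of
$D(\nu)\otimes\chi_i$ has exponent $2^{i+1}$, and its center has
index 4 and order $2^i$. So this image is $A(1,i)$.

Write $G$ as in Lemma~\ref{two}, and let $2^{d+1}$ be its exponent.
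Suppose $j=0$. We have already treated $Q_8$. If $G=A(1,d)$ then
$\varphi(2^d)\le e$, and we use $D(\nu)\otimes\chi_d$ with $D(\nu)$
large. Its break is $2e+1/2$.

Suppose $j\ge1$. The constructions above, with $D(\nu)$ small, give
an irreducible representation with image $E$ and break at most
$3e-1$. The quadratic characters which factor through it have
break~1. Take its tensor product with one large dihedral
representation with $b=2e-1$ and with $j-1$ small ones. Since the
residue field of $\breve K$ is infinite, we can choose the spaces of
quadratic characters belonging to the factors to be independent. Then
$\Gamma_{\breve K}$ maps onto $E\times D_4^j$, so the tensor product
has image $G$. Its break is $3e-1/2$.
\end{proof}

We now pass to arbitrary $p$-groups and arbitrary perfect residue
fields.

\begin{theorem} \label{exist}
Let $P$ be a nonabelian $p$-group with $\eps(P)\le e$. Then some
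finite unramified extension of $K$ has a totally ramified
$P$-extension with a nonintegral upper break.
\end{theorem}

\begin{proof}
Let $K_0$ be any finite extension of $\Q_p$ with ramification index
$e$, and let $\Pbar$ be the quotient of $P$ given by
Proposition~\ref{quotient}. Then $\breve K_0$ has a $\Pbar$-extension
with a nonintegral upper break. This follows from
Proposition~\ref{even}, or from Proposition~\ref{odd} applied to a
large unramified extension of $K_0$. The maximal pro-$p$ quotient of
$\Gamma_{\breve K_0}$ is free of infinite rank
\cite[I.4.2, II.3.3]{cg}, so its surjection onto $\Pbar$ lifts to a
surjection onto $P$. Hence $\breve K_0$ has a $P$-extension with a
nonintegral upper break.

Write $\OO_K=W(k)[S]/(E)$, where $W(k)$ is the Witt ring and $E$ is
Eisenstein of degree $e$. Put $p^r=p|P|$. Let $g\in\OO_K[T]$ be
Eisenstein of degree $|P|$, with root $\Pi$, and put $L=K(\Pi)$.
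Every uniformizer $y$ of $L$ satisfies $v_L(g'(y))<v_L(p^r)$. So
distinct roots of $g$ are incongruent modulo $p^r$, and by Hensel's
lemma each solution of $g(y)\equiv0\pmod{p^{2r}}$ in $\OO_L$ is
congruent to a root modulo $p^r$. Thus $L/K$ is a $P$-extension if
and only if there are $h_\sigma\in\OO_K[T]$ of degree less than
$|P|$, for $\sigma\in P$, such that the $h_\sigma(\Pi)$ are distinct
modulo $p^r$ and
\[g(h_\sigma(\Pi))\equiv0\pmod{p^{2r}},\qquad
h_\tau(h_\sigma(\Pi))\equiv h_{\sigma\tau}(\Pi)\pmod{p^r}.\]
The breaks are determined by the numbers $v_L(h_\sigma(\Pi)-\Pi)$ for
$\sigma\ne1$, which are less than $v_L(p^r)$.

These conditions, together with the condition that some upper break
is nonintegral, involve only the coefficients of $E,g,h_\sigma$
modulo $p^{2r}$. They amount to a Boolean combination of polynomial
equations over $\F_p$ in finitely many Witt coordinates. By
Chevalley's theorem, the Eisenstein polynomials $E$ modulo $p^{2r}$
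for which they are solvable over an algebraically closed field form a
constructible set defined over $\F_p$. By the first paragraph its
complement has no $\overline{\F}_p$-points, and so is empty.
Therefore the conditions for our $E$ can be solved over a finite
extension of $k$.
\end{proof}

\section{$G$-extensions of a given field} \label{Gext}

Let $G$ be the Galois group of a totally ramified extension $L/K$.
Then $G\cong P\rtimes C_m$, with $P$ a $p$-group and $p\nmid m$. If
$C_m$ acts nontrivially on $P$ then $L/K$ has a nonintegral upper
break. This is Proposition~6.1 of \cite{EK}, which builds on
\cite{fes}, and it is valid for all $p$. Indeed, if the upper breaks
are integers then the positive lower breaks are multiples of $m$. By
Proposition~9 of \cite[IV]{cl}, $C_m$ then acts trivially on each
$G_i/G_{i+1}$ with $i\ge1$, and hence on $P$. The remaining
nonabelian groups are covered by our main theorem:

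\begin{theorem} \label{main}
Let $K$ be a local field of characteristic 0 with perfect residue
field of characteristic $p$ and absolute ramification index $e$. Let
$G=P\times C_m$, where $P$ is a nonabelian $p$-group and $p\nmid m$.
\begin{enumerate}[(a)]
\item If $e<\eps(P)$ then the upper ramification breaks of every
totally ramified $G$-extension of $K$ are integers.
\item If $e\ge\eps(P)$ then there are a finite unramified extension
$K'/K$ and a totally ramified $G$-extension of $K'$ with a
nonintegral upper ramification break.
\item Suppose $K/\Q_p$ is finite, $\mu_p\not\subset K$, and
$K\not\cong\Q_3(\sqrt3)$. If $K$ has a totally ramified $G$-extension
then we may take $K'=K$ in (b).
\end{enumerate}
\end{theorem}

\begin{proof}
The positive upper breaks of a totally ramified $G$-extension are
those of its $P$-subextension. Also, $K'(\pi_K^{1/m})/K'$ is a
totally ramified $C_m$-extension once $\mu_m\subset K'$, and in (c)
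we have $\mu_m\subset K$. So we may assume $m=1$. Then (a) follows
from Theorem~\ref{integral}, and (b) is Theorem~\ref{exist}.

In (c) we have $p>2$ and $(p,e,f)\ne(3,2,1)$. By a theorem of
Shafarevich \cite[II.5.6]{cg}, the maximal pro-$p$ quotient
$\Gamma(p)$ of $\Gamma$ is free of rank $ef+1$. Since $P$ occurs for
a totally ramified extension, $\rank(P)\le ef$. By
Propositions~\ref{quotient} and \ref{odd} there is a totally ramified
$\Pbar$-extension $M/K$ with a nonintegral upper break, for some
quotient $\Pbar$ of $P$. Choose a Frobenius lift in $\Gamma(p)$ which
fixes $M$. It is part of a basis, so the quotient $\Delta$ of
$\Gamma(p)$ by its closed normal closure is free of rank $ef$.
Moreover, $\Delta$ is the group of a totally ramified extension
containing $M$. By the Burnside basis theorem, any $ef$ generators of
$\Pbar$ lift to $ef$ generators of $P$. So $\Delta\ra\Pbar$ lifts to
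a surjection $\Delta\ra P$, which gives the required extension.
\end{proof}

We can now determine the fields which satisfy the strong converse.

\begin{theorem} \label{strong}
Let $K$ be a local field of any characteristic, with perfect residue
field of characteristic $p$. The strong converse to the Hasse-Arf
theorem holds for $K$ if and only if $p>2$ and either $K$ has
characteristic $p$ or $K=\Q_p$.
\end{theorem}

\begin{proof}
In characteristic $p$ this is known: The strong converse holds for
$p>2$ \cite[Remark~6.5]{EK}, and fails for $p=2$ because of $D_4$
\cite{elder}. If $p>2$ then every totally ramified Galois
$p$-extension of $\Q_p$ is cyclic. So in a nonabelian group
$P\rtimes C_m$ which occurs over $\Q_p$ the action of $C_m$ is
nontrivial, and there is a nonintegral break.

Let $K$ be any other local field of characteristic 0. We claim that
there is an irreducible representation $\rho_0$ which cuts out a
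totally ramified nonabelian extension of degree $p^3$. If $k$ is
finite and $\mu_p\not\subset K$ this follows from Shafarevich's
theorem as in the previous proof, since $ef\ge2$. In the other cases
let $\lambda\in X$ have break 1 and cut out $F$. By Lemma~\ref{D} it
suffices to find a corestriction $\omega$ from $F$ such that
$\lambda,\omega$ cut out a totally ramified $C_p^2$-extension. If
$\mu_p\subset K$ we use the Kummer character of $\N_{F/K}(\pi_F)$,
which has break $e'>1$.

There remains the case where $k$ is infinite and
$\mu_p\not\subset K$. Put $K_1=K(\mu_p)$ and $F_1=FK_1$, and let $t$
be the ramification index of $K_1/K$. Kummer theory identifies $X_K$
and $X_F$ with the cyclotomic eigenspaces of
$K_1^\times/K_1^{\times p}$ and $F_1^\times/F_1^{\times p}$, and
corestriction with the norm. Here $\lambda$ is represented by some
$1+\xi$ with $i:=v_{K_1}(\xi)=t(e'-1)$. Since $p>2$, $i$ differs from
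the break $t$ of $F_1/K_1$. So every class in
$U_{K_1}^i/U_{K_1}^{i+1}$ contains a norm \cite[V, \S3]{cl}. Choose
$\alpha\in\OO_K$ with residue outside $\F_p$, and $y\in F_1$ whose
norm lies in the class of $1+\alpha\xi$. Projecting $y$ to the
cyclotomic eigenspace does not change this class. We obtain a
corestriction $\omega$ such that all nontrivial combinations of
$\lambda$ and $\omega$ have break 1. This proves the claim.

The Galois group of the maximal $p$-extension of $k$ is a free
pro-$p$ group \cite[II.2.2]{cg}, so every unramified homomorphism
$\Gamma\ra\Z/p^i\Z$ lifts to an unramified homomorphism
$\Gamma\ra\Z_p$. Let $\kappa:\Gamma\ra\Z_p$ define the cyclotomic
$\Z_p$-extension, let $p^i\Z_p$ be the image of inertia, and let
$\kappa'$ be an unramified lift of $\kappa$ modulo $p^i$. Then
$p^{-i}(\kappa-\kappa')$ defines a totally ramified $\Z_p$-extension
of $K$.

Choose $d\ge2$ with $\varphi(p^d)\ge2e$, and let $\chi$ be a
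character of this $\Z_p$-extension of order $p^{d+1}$. Write
$\chi^{p^d}=\zeta^\iota$, and let $W\subset X$ consist of the
elements which factor through $\rho_0$. If $\iota$ differs from an
element of $W$ by an unramified element, we multiply $\chi$ by an
unramified character so that $\iota\in W$. In either case
$W+\F_p\iota$ has no nonzero unramified element. This space is the
dual of the Frattini quotient for the field cut out by $\rho_0$ and
$\chi$ together, so that field is totally ramified. Let $P$ be the
image of $\rho=\rho_0\otimes\chi$. Since
$\rho(g)^{p^d}=\zeta^{\iota(g)}$, we have
$[P,P]=\langle\zeta\rangle=\mho_d(P)$, and hence $\eps(P)>e$. So $P$
is a nonabelian group which occurs for a totally ramified extension
of $K$, and by Theorem~\ref{main}(a) all such extensions have
integral upper breaks.
\end{proof}

\begin{remark}
Both cases of (\ref{eps}) occur. For $p>2$ and $d\ge1$ we have
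$\eps(A(1,d))=\varphi(p^d)$, while
$\eps(H(1,d+1))=\varphi(p^d)/2+1$. For instance, when $p=5$ the least
absolute ramification index which allows a nonintegral break is 20
for $A(1,2)$ and 11 for $H(1,3)$.
\end{remark}

\begin{remark} \label{Q3}
The field $K=\Q_3(\sqrt3)$ must be excluded from
Theorem~\ref{main}(c). It has totally ramified $H(1,1)$-extensions,
and $\eps(H(1,1))=1$. The $C_3^2$-subextension of any such extension
has upper breaks $1,2$. By (\ref{twist}) the extension is cut out by
some $\rho(\lambda,\omega)\otimes\chi$, with
$\chi^{-3}=\eta_{\rho(\lambda,\omega)}$. By Lemma~\ref{minimal} this
last character has break 1, so $s(\chi)\ge3>7/3$. Hence the largest
upper break is the integer $s(\chi)$. Thus the unramified extension
in Theorem~\ref{main}(b) cannot always be omitted. We do not know for
which groups it is needed when $K$ is a finite extension of
$\Q_p(\mu_p)$. For $p>2$, Proposition~\ref{odd} still applies to all
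such fields except $\Q_3(\mu_3)$, but the embedding problem from
$\Pbar$ to $P$ may be obstructed.
\end{remark}

\end{document}
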